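\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Yy}{\mathcal{Y}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{The $\rho$ Parameter beyond the Standard Model:\\ Sign and Mass Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We first determine all sets of new scalar multiplets and of vector-like fermion multiplets whose 1-loop contribution to $\Delta\rho$ is non-negative for all masses and couplings. We also prove that $\Delta\rho\neq0$ implies upper bounds on the masses of the lightest new particle and the lightest new charged particle. The bounds hold for any number of multiplets, for any isospins and hypercharges, and to all orders in the Higgs vacuum expectation value.
\end{abstract}

\section{Introduction}

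In the Standard Model (SM) the electroweak symmetry is broken by one Higgs doublet $H$ with vacuum expectation value (vev) $v\approx246$~GeV. This gives $\rho=1$ at tree level. The leading 1-loop correction is due to the top quark~\cite{veltman},
\begin{equation}
\Delta\rho=\frac{3G_\mu m_t^2}{8\sqrt2\,\pi^2}=\frac{3m_t^2}{16\pi^2v^2}\,.
\label{top}
\end{equation}
Corrections of this kind made it possible to restrict the masses of the top quark and the Higgs boson before their discovery (for a review see Ref.~\cite{bartl}). The quantum numbers of both particles were known in advance. This will not be the case if a new contribution to $\Delta\rho$ is observed. We then need to know what its sign and its size imply for an arbitrary model.

The contribution of arbitrary multiplets was studied by Einhorn, Jones and Veltman~\cite{ejv}. They asked for necessary and sufficient conditions for $\Delta\rho\ge0$ at all masses and mixing angles, and made a conjecture supported by examples. The contribution is non-negative for an unmixed scalar multiplet~\cite{lavoura} and for scalar fermions~\cite{susy}. It can be negative for a second Higgs doublet~\cite{toussaint}, Majorana fermions~\cite{majorana} and vector-like quarks~\cite{carena}. General mass-basis formulae are known~\cite{grimus,ajl}, but their terms have both signs and grow with the isospin. For the signs of the related dimension-six operators see Ref.~\cite{signs}.

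In any fixed model $\Delta\rho$ vanishes when the gauge invariant masses become large~\cite{ac}, and the leading term can be obtained from general matching formulae~\cite{uolea}. This does not give a bound which is uniform in the model. The idea of limiting a loop effect by the running of the Higgs quartic coupling has been used for the Higgs boson couplings~\cite{stability,dagnolo}. Upper limits on the lightest charged mass have been studied for the muon $g-2$~\cite{nolose}. These analyses examine families of models with a few types of multiplets.

In this paper we treat new scalars and fermions with arbitrary renormalizable couplings to $H$, which do not mix with the SM fields. We will first write $\Delta\rho$ as a sum over the isospin components of the propagator. Then we will answer the question of Ref.~\cite{ejv} for scalars and vector-like fermions in this class, by the conditions (F) and (S) of section~\ref{sec:sign}. (We make no claim about the conjecture in its original formulation.) Finally we will derive the inequalities (\ref{F1})--(\ref{S3}), whose constants do not depend on the particle content, and close with the resulting mass limits. To our knowledge the classification and the inequalities are new.

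\section{Heavy Particle Loops}

\subsection{Mass Matrices}

We add to the SM finitely many left-handed Weyl fermions $\psi$ and real scalars $\phi$. They have no vevs and do not mix with SM fields, as is guaranteed, for example, by a conserved parity. Their mass terms are
\begin{equation}
\mathcal L=-\half\left[\psi^T(M_0+m_Y)\psi+\mathrm{h.c.}\right]-\half\,\phi^T(M_S^2+A+\Lambda)\phi\,.
\end{equation}
Here $M_0$ and $M_S^2$ are gauge invariant masses. The matrices $m_Y$ and $A$ are linear in $H,H^*$, and $\Lambda$ is quadratic. They are evaluated at the vev, and all physical masses are taken to be positive.

For the scalars we put $\Mm^2=M_S^2+A+\Lambda$, acting on the complexified field space. For the fermions we use the hermitian matrix
\begin{equation}
\Mm=\Mm_0+\Yy=\begin{pmatrix}0&M_0^\dagger\\ M_0&0\end{pmatrix}+\begin{pmatrix}0&m_Y^\dagger\\ m_Y&0\end{pmatrix},
\end{equation}
acting on $(\psi,\psi^*)$. In both cases the space contains the conjugate of each multiplet. The isospin generators on it are $T_i$, and the electric charge $Q$ is the sum of $T_3$ and the hypercharge. We call a matrix neutral if it commutes with $Q$.

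We use the scalar product $\langle F,F'\rangle=\Tr F^\dagger F'$ with norm $\|F\|$, the norm $\|F\|_4=[\Tr(F^\dagger F)^2]^{1/4}$, and the operator norm $\|F\|_\infty$. The strength of the couplings will be measured by
\begin{equation}
\beta_F=\frac{\Tr(m_Y^\dagger m_Y)^2}{4\pi^2v^4}=\frac{\|\Yy\|_4^4}{8\pi^2v^4}\,,\qquad
\beta_S=\frac{\|\Lambda\|^2}{8\pi^2v^4}\,.
\label{beta}
\end{equation}
These numbers depend only on dimensionless couplings. For the Higgs potential $\lambda(H^\dagger H)^2$, the 1-loop effective potential~\cite{cw} shows that $\beta_S-\beta_F$ is the $\lambda$-independent contribution of the new particles to $d\lambda/d\ln\mu$.

\subsection{Vector Boson Self-Energies}

A constant Euclidean gauge field $W_\mu T_i$ changes the vacuum energy density by $\half\Pi_iW_\mu W_\mu$ at second order. The part of the $Z^0$ coupling proportional to $Q$ drops out at zero momentum, so that
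\begin{equation}
\Delta\rho=\frac{4}{v^2}\,(\Pi_1-\Pi_3)\,.
\end{equation}
With the Euclidean loop momentum $p$ and $t=p^2$ we define $G=(t+\Mm^2)^{-1}$, and for fermions also $K=\Mm G$. We write $\int_p=\int d^dp/(2\pi)^d$. In dimensional regularization, partial integration gives $\int_pG=\frac2d\int_ptG^2$.

For the scalars we expand $\half\int_p\Tr\ln[(p+WT_i)^2+\Mm^2]$ and obtain
\begin{equation}
\Pi_i=\int_p\Tr\Big[T_i^2G-\frac{2t}{d}\,T_iGT_iG\Big]=\frac1d\int_pt\,\|[T_i,G]\|^2 .
\end{equation}
Dirac fermions with mass matrix $\Mm$ and vector couplings $T_i$ are equivalent to two copies of our Weyl system and two copies of its conjugate. Expanding one quarter of their vacuum energy gives
\begin{align}
\Pi_i&=-\int_p\Tr\Big[\Big(1-\frac2d\Big)t\,T_iGT_iG+T_iKT_iK\Big]\nonumber\\
&=\frac12\int_p\Big[\Big(1-\frac2d\Big)t\,\|[T_i,G]\|^2+\|[T_i,K]\|^2\Big],
\end{align}
where we have used $K^2=G-tG^2$. We now introduce
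\begin{equation}
D_iF=2\mathrm{i}\,[T_i,F]\,,\qquad \omega(F)=\|D_1F\|^2-\|D_3F\|^2 .
\end{equation}
The $D_i$ obey the product rule, preserve hermiticity, and satisfy $\langle D_iF,F'\rangle=-\langle F,D_iF'\rangle$. For $d\to4$ the scalar and fermion contributions become
\begin{align}
\Delta\rho_S&=\frac1{64\pi^2v^2}\int_0^\infty dt\;t^2\omega(G)\,,\label{rhoS}\\
\Delta\rho_F&=\frac1{64\pi^2v^2}\int_0^\infty dt\,\big[t^2\omega(G)+2t\,\omega(K)\big].\label{rhoF}
\end{align}
The convergence of the integrals, which justifies this limit, is shown below.

\subsection{Isospin Decomposition}

The maps $L_i=[T_i,\,\cdot\,]$ form a unitary representation of $SU(2)$ on the matrices. A neutral matrix $F$ is an orthogonal sum of components $F_{JY}$ with isospin $J$, hypercharge $Y$ and $L_3=-Y$. A rotation generated by $Q$ leaves $F$ fixed and turns $T_1$ into $T_2$, so $\|D_1F\|=\|D_2F\|$. Therefore
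\begin{equation}
\omega(F)=\langle F,\Cc F\rangle=\sum_{J,Y}c\,\|F_{JY}\|^2,\qquad c=2\,[J(J+1)-3Y^2]\,,
\label{weights}
\end{equation}
where $\Cc=D_3^2-\half(D_1^2+D_2^2)$. These are the weights of the tree-level formula for Higgs multiplets~\cite{ross}, with the propagator in the role of the vev. We have $c=0$ for $J\le\half$, $c=4$ for $(J,Y)=(1,0)$, and $c=-2$ for $(1,\pm1)$.

At large $t$ we have $G=1/t+O(t^{-2})$ and $K=\Mm/t+O(t^{-2})$. The leading terms have $J\le\half$ and are annihilated by $\Cc$. Hence $\omega=O(t^{-4})$ and the integrals converge.

As a check we take the top and bottom quarks with $m_b\to0$. Then $K\propto\Mm$ and $\omega(K)=0$, whereas $\omega(G)=4m_t^4/[t^2(t+m_t^2)^2]$ for each colour. Eq.~(\ref{rhoF}) reproduces Eq.~(\ref{top}).

\section{The Sign of $\Delta\rho$}\label{sec:sign}

We label a multiplet by its isospin and hypercharge $(j,y)$ and by $r$. The latter denotes its colour representation together with any conserved $U(1)$ charges under which $H$ is neutral. The mass matrices only connect multiplets with the same $r$. Conjugate multiplets are always counted as present. For the necessity statements we assume the usual charge quantization, namely that $Q$ is an integer if $r$ is self-conjugate. Note that such an $r$ is a real representation.

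We consider the following conditions on multiplets with a common $r$.
\begin{itemize}
\item[(F)] There are no three fermion multiplets $(j_-,y-\half)$, $(j,y)$, $(j_+,y+\half)$ with $|j_\pm-j|=\half$, other than those with $j_-=j_+=0$.
\item[(S)] There are no two scalar multiplets $(j,y)$, $(j',y+1)$ with $|j-j'|=0$ or $1$, other than those with $j=j'=0$.
\end{itemize}
\emph{We have $\Delta\rho_S\ge0$ for all masses and couplings if and only if {\rm(S)} holds. We have $\Delta\rho_F\ge0$ for all masses and couplings if {\rm(F)} holds. For vector-like fermions, i.e.\ if an invertible $M_0$ is allowed, {\rm(F)} is also necessary.}

The number of copies of each multiplet is arbitrary. For chiral fermions we prove only the sufficiency.

We will use that the block of $G$ or $K$ between $(j,y)$ and $(j',y')$ has $|Y|=|y-y'|$ and $J\ge\max(|j-j'|,|Y|)$. By Eq.~(\ref{weights}) its contribution is non-negative in each of the cases
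\begin{equation}
|y-y'|\le\half\,,\qquad |j-j'|\ge2|y-y'|\,,\qquad j=j'=0\,.
\label{cases}
\end{equation}
In the last case the block vanishes by charge conservation unless $y=y'$.

\subsection{Fermions}

Let (F) hold. We join two multiplets if their $j$ and their $y$ both differ by $\half$. Then $\Mm$, $G$ and $K$ are block diagonal with respect to the connected components of this graph. If no multiplet of a component has neighbours with both larger and smaller hypercharge, the component contains at most two adjacent hypercharges. The first case of Eq.~(\ref{cases}) then applies.

Otherwise (F) implies that the component contains a doublet $(\half,y)$ whose only neighbours are $(0,y\pm\half)$. A further neighbour of these singlets would be $(\half,y\pm1)$, which violates (F). So there are no other multiplets in the component, and every block belongs to the first or the last case. This proves $\Delta\rho_F\ge0$.

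Now let the fermions be vector-like, and let $\chi_-,\chi,\chi_+$ violate (F). We give $\chi$ and its partner $\chi^c$ the mass $M$, and all other fermions the mass $\mu$. We switch on only the couplings
\begin{equation}
\epsilon\,(\chi^cH\chi_-+\chi_+^cH\chi)+\mathrm{h.c.}
\end{equation}
The four Weyl multiplets in this expression are inequivalent unless $r$ is real and $y=0$. In that case $j$ is an integer. We then replace $\chi_+$ by the conjugate of $\chi_-$, take $\chi=\chi^c$ as a Majorana field, and keep the first coupling.

Let $\epsilon^2Z$ be the block of $\Yy\Mm_0\Yy$ between the fields of mass $\mu$. It consists of the corresponding block of $m_YM_0^\dagger m_Y$ and its adjoint. Since $m_Y$ contains $H$ but not $H^*$, $Z$ has only the components $(1,\pm1)$, and $\omega(Z)=-2\|Z\|^2$.

To see that $Z\ne0$, we represent isospin $j$ by the homogeneous polynomials of degree $2j$ in $z_1,z_2$. Up to a non-zero factor, a coupling to the vev acts as $z_2$ if it raises $j$ and as $\partial/\partial z_1$ if it lowers $j$. Thus $Z$ acts on $\chi_-$ as $z_2^2$, $\partial^2/\partial z_1^2$ or $z_2\,\partial/\partial z_1$ for $j_+-j_-=1,-1$ or $0$, respectively. This vanishes only for $j_-=j_+=0$.

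We expand $K+\mathrm i\sqrt t\,G=(\Mm-\mathrm i\sqrt t)^{-1}$ in $\epsilon$. The terms of order $1$ and $\epsilon$ have $J\le\half$ and do not contribute. The next term is $R_0\Yy R_0\Yy R_0$ with $R_0=(\Mm_0+\mathrm i\sqrt t)(t+\Mm_0^2)^{-1}$. It can be written as
\begin{equation}
\frac{\epsilon^2}{t+M^2}\Big[-\frac{t\,Z}{(t+\mu^2)^2}+E\Big],\qquad
\|E\|\le\frac{C\mu}{(t+\mu^2)^{3/2}}+\frac{C'}{(t+\mu^2)^{1/2}}\,,
\end{equation}
with $C,C'$ independent of $t$ and $\mu$. The term with $Z$ is hermitian and belongs to $K$. In Eq.~(\ref{rhoF}) all terms containing $E$ stay bounded for $\mu\to0$. At fixed $\mu$ the remainder of the expansion is $O(\epsilon^3(t+\mu^2)^{-2})$. We obtain
\begin{equation}
\Delta\rho_F=-\frac{\epsilon^4\|Z\|^2}{16\pi^2v^2M^4}\Big[\ln\frac{M^2}{\mu^2}+O(1)\Big]+O(\epsilon^5)\,.
\end{equation}
This is negative if first $\mu$ and then $\epsilon$ are chosen small enough. The mechanism generalizes that of Ref.~\cite{majorana}, but it does not require Majorana masses.

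\subsection{Scalars}

If $\phi$ and $\phi'$ violate (S), there is an invariant coupling $\phi'^\dagger(HH)\phi+\mathrm{h.c.}$ Bose symmetry could forbid it only if $\phi'$ is the conjugate of $\phi$. But then $y=-\half$ and $j$ is half-odd, so isospin 1 does occur in the symmetric square. We keep only this coupling and take $M_S^2=m^2$. Then $\Lambda$ has only the components $(1,\pm1)$, and to leading order in $\Lambda$
\begin{equation}
\omega(G)=-\frac{2\|\Lambda\|^2}{(t+m^2)^4}\,,\qquad \Delta\rho_S=-\frac{\beta_Sv^2}{12\,m^2}<0\,.
\label{negS}
\end{equation}

Now let (S) hold. Then $\Lambda$ conserves $y$ and changes $j$ by $0$ or $\pm1$. Repeated insertions of $A$ and $\Lambda$ can still connect very different hypercharges, and we have to show that they never produce $c<0$.

We call a maximal sequence $(j,y),(j+1,y),\dots,(j+k,y)$ of multiplets of the model a \emph{run}, and assign to it the interval $[j-\half,j+k+\half]$. Two runs are joined if they contain multiplets whose $j$ and $y$ both differ by $\half$. Their intervals then intersect. The matrix $G$ only connects runs in the same component of this graph.

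Consider a shortest path of length $n$ between two runs, with intervals $I_i=[l_i,h_i]$, $i=0,\dots,n$. For $n\le1$ the first case of Eq.~(\ref{cases}) applies, so let $n\ge2$. The runs $i-1$ and $i+1$ are distinct, their hypercharges differ by $0$ or $1$, and their isospins differ by integers. By maximality or by (S) these isospin differences are at least 2, unless both runs contain a singlet.

In this exceptional case (S) excludes a triplet from either run, so each consists of the singlet alone. A singlet $(0,y)$ can only be joined to $(\half,y\pm\half)$, and (S) allows at most one of these doublets. Both runs are therefore end points of the path, and the last case of Eq.~(\ref{cases}) applies.

In all other cases $I_{i-1}$ and $I_{i+1}$ have distance at least 1 for every $i$. Reflecting the real line if necessary, we may assume $l_2\ge h_0+1$. Suppose that $l_{i+1}\ge h_{i-1}+1$. As $I_i$ meets both $I_{i-1}$ and $I_{i+1}$, it contains $l_{i+1}$. The interval $I_{i+2}$ meets $I_{i+1}$ but not $I_i$, so it lies to the right of $I_i$:
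\begin{equation}
l_{i+2}\ge h_i+1\ge l_{i+1}+1\,.
\end{equation}
By induction $l_n\ge h_0+n-1$. Any multiplets in the two end runs thus satisfy $|j-j'|\ge n\ge2|y-y'|$. This is the second case of Eq.~(\ref{cases}), and $\Delta\rho_S\ge0$ follows.

The scalar quarks are a familiar example of (S). A less obvious one is the chain $(0,0)$, $(\half,\half)$, $(\frac32,\half)$, $(2,1)$, $(3,1)$, $(\frac72,\frac32)$, with a common non-zero conserved charge.

\section{Mass Bounds}

Let $m$ be the smallest physical mass in the sector considered, and $m_c$ the smallest mass of its electrically charged particles. \emph{For every set of fermions, chiral or vector-like, we have}
\begin{align}
-\frac{\beta_F}{4}&\le\frac{m^2}{v^2}\,\Delta\rho_F\le\frac{\beta_F}{2}\,,\label{F1}\\
-\frac{\beta_F}{2}&\le\frac{m_c^2}{v^2}\,\Delta\rho_F\le3\beta_F\,.\label{F2}
\end{align}
\emph{For every set of scalars with $A=0$ we have}
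\begin{equation}
-\frac{\beta_S}{12}\le\frac{m^2}{v^2}\,\Delta\rho_S\le\frac{\beta_S}{6}\,,\qquad
\frac{m_c^2}{v^2}\,\Delta\rho_S\le\frac{\beta_S}{2}\,,
\label{S1}
\end{equation}
\emph{and these three constants are optimal. For arbitrary $A$ we have}
\begin{align}
-\frac{\hat\beta(m)}{12}&\le\frac{m^2}{v^2}\,\Delta\rho_S\le\frac{\hat\beta(m)}{6}\,,\label{S2}\\
-\frac{\hat\beta(m_c)}{4}&\le\frac{m_c^2}{v^2}\,\Delta\rho_S\le\frac{3\hat\beta(m_c)}{2}\,,\label{S3}
\end{align}
\emph{where}
\begin{equation}
\hat\beta(m)=\frac{(\|\Lambda\|+\xi^2/m^2)^2}{8\pi^2v^4}\,,\qquad \xi=\|A\|_4+2\|\Lambda\|_4\,.
\label{xi}
\end{equation}

The difficulty is that the weights $c$ are unbounded and the propagator contains arbitrarily large $J$. We will compare $\omega$ with norms of second derivatives, in which the generators act only on the couplings.

\subsection{Isospin Inequalities}

Let $\Bb=D_1^2-D_2^2=-2(L_+^2+L_-^2)$, and let $F_{\rm int}=\half(F+e^{\pi D_1}F)$ be the part of $F$ with integer $J$. We define
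\begin{equation}
P_1(F)=\tfrac14\|\Cc F\|^2,\quad P_2(F)=\tfrac18\|\Bb F\|^2,\quad P_3(F)=P_2(F)+\|D_1F_{\rm int}\|^2 .
\end{equation}
For neutral matrices these forms satisfy
\begin{equation}
-P_2\le\omega\le P_1\,,\qquad \omega\le P_3\,.
\label{compare}
\end{equation}

For the bound by $P_1$ we write $2c+1=(2J+1)^2-3(2Y)^2$. The integers $2J$ and $2Y$ have the same parity, so the right-hand side equals 1 modulo 4, and $c$ is an even integer. The value $c=2$ would require a square equal to 2 modulo 3, which is impossible. Hence no weight lies strictly between 0 and 4. This gives $c\le c^2/4$ and $\omega\le P_1$.

For the other two bounds we put $u=J(J+1)-Y^2\ge|Y|$, so that $c=2u-4Y^2$. The ladder operators give
\begin{equation}
\|L_\pm^2F_{JY}\|^2=(u\pm Y)(u\pm3Y-2)\,\|F_{JY}\|^2 .
\end{equation}
The matrices $L_\pm^2F_{JY}$ are mutually orthogonal, since they differ in $J$, $Y$ or electric charge. So $P_2$ has the weights $\tilde c=u^2-2u+3Y^2$, and
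\begin{equation}
\tilde c+c=u^2-Y^2\ge0\,,\qquad \tilde c-c=(u-2)^2+7Y^2-4\,.
\end{equation}
The first relation gives $\omega\ge-P_2$. The second expression is positive for $|Y|\ge1$. For $|Y|=\half$ it equals $(u-\frac12)(u-\frac72)$, which is non-negative for the possible values $u=\frac12,\frac72,\frac{17}2,\dots$ Thus $c\le\tilde c$ for all half-odd $J$. Together with $\omega(F_{\rm int})\le\|D_1F_{\rm int}\|^2$ this gives $\omega\le P_3$.

\subsection{Propagator Estimates}

We treat scalars and fermions together by writing $R=(N+A+\Lambda)^{-1}$, where $N$ commutes with the generators. For scalars $N=t+M_S^2$ and $R=G$. For fermions we take $N=\Mm_0-\mathrm i\sqrt t$, $A=\Yy$ and $\Lambda=0$, so that $R=K+\mathrm i\sqrt t\,G$.

The matrix $R$ is block diagonal in the charge. Let its charged blocks have operator norm at most $a$, and its neutral block at most $b$, where $b\ge a$. With $s=\|\Lambda\|+a\xi^2$ we will show
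\begin{equation}
P_1(R)\le4a^4s^2\ \ (\mbox{if }a=b)\,,\quad P_2(R)\le2a^2b^2s^2,\quad P_3(R)\le12a^2b^2s^2 .
\label{est}
\end{equation}

We put $X_i=D_i(A+\Lambda)$. The map $e^{\theta D_i}$ is a unitary conjugation and preserves all our norms. As $A$ has $J=\half$ and $\Lambda$ has $J=0,1$, we have
\begin{equation}
D_iA=e^{\pi D_i/2}A\,,\qquad D_i\Lambda=(e^{\pi D_i/4}-e^{-\pi D_i/4})\Lambda\,.
\end{equation}
Hence $\|X_i\|_4\le\xi$ and $\|D_i\Lambda\|\le2\|\Lambda\|$, whatever the representations are. Moreover $\Cc A=\Bb A=0$. For $J=0,1$ each $D_i^2$ has its eigenvalues in $\{0,-4\}$, so $\|\Cc\Lambda\|$ and $\|\Bb\Lambda\|$ are at most $4\|\Lambda\|$.

From $D_iR=-RX_iR$ we obtain, with $U_i=RX_iRX_iR$,
\begin{align}
\Cc R&=-R(\Cc\Lambda)R+2U_3-U_1-U_2\,,\label{CR}\\
\Bb R&=-R(\Bb\Lambda)R+2(U_1-U_2)\,.\label{BR}
\end{align}
For $a=b$, H\"older's inequality $\|XRX'\|\le\|X\|_4\|R\|_\infty\|X'\|_4$ gives $\|U_i\|\le a^3\xi^2$. Then $\|\Cc R\|\le4a^2s$, which is the first estimate.

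For the second one we use $X_\pm=\half(X_1\pm\mathrm iX_2)$, which change the charge by $\pm1$ and are adjoint to each other. Keeping the neutral terms in $\Tr(X_++X_-)^4$ we find
\begin{equation}
\xi^4\ge\Tr X_1^4=2\|X_+\|_4^4+4\|X_+^2\|^2\ge2\|X_+\|_4^4\,.
\end{equation}
We have $U_1-U_2=2(U_++U_-)$ with the orthogonal terms $U_\pm=RX_\pm RX_\pm R$. The three propagators in $U_+$ carry three different charges, so at most one of them is neutral. If $X_{+,q}$ is the block of $X_+$ acting on charge $q$, then
\begin{equation}
\|U_+\|^2\le a^4b^2\sum_q\|X_{+,q+1}\|_4^2\,\|X_{+,q}\|_4^2\le a^4b^2\|X_+\|_4^4\le\half a^4b^2\xi^4 ,
\end{equation}
and likewise for $U_-$. Since $\Bb\Lambda$ changes the charge, $\|R(\Bb\Lambda)R\|\le4ab\|\Lambda\|$. Eq.~(\ref{BR}) now gives $\|\Bb R\|\le4abs$, which is the second estimate.

For the third one we introduce $R'=e^{\pi D_1}R=(N-A+\Lambda)^{-1}$. The rotation $e^{2\pi\mathrm iT_1}=(-1)^{2j}$ commutes with $Q$, so the blocks of $R'$ obey the same bounds as those of $R$. With $A_1=D_1A$ and $\Lambda_1=D_1\Lambda$ we have
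\begin{equation}
-2D_1R_{\rm int}=(R\Lambda_1R+R'\Lambda_1R')+(RA_1R-R'A_1R')\,.
\label{Rint}
\end{equation}
We divide the states into two classes $e$ and $o$, according to whether $\lfloor Q\rfloor$ is even or odd. Then $\|R_o\|_\infty\le a$ and $\|R_e\|_\infty\le b$, while $X_1$, $A_1$ and $\Lambda_1$ interchange the classes. The first bracket in Eq.~(\ref{Rint}) therefore has norm at most $4ab\|\Lambda\|$.

For the difference $\delta=R-R'$ there are two representations,
\begin{equation}
\delta=-2RAR'=-\int_0^\pi d\theta\;e^{\theta D_1}D_1R\,.
\end{equation}
The first gives $\|\delta_o\|_4\le2a^2\xi$. The second gives $\|\delta_e\|_4\le\pi\|RX_1R\|_4\le\pi ab\,\xi$, and so avoids a product of two neutral propagators.

Each of the two blocks of $A_1$ has $\|\cdot\|_4$ at most $2^{-1/4}\xi$. The $oe$ block of the second bracket in Eq.~(\ref{Rint}) is $\delta_oA_1R_e+R'_oA_1\delta_e$, with norm at most $2^{-1/4}(2+\pi)a^2b\,\xi^2$. The $eo$ block obeys the same bound. It follows that
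\begin{equation}
\|D_1R_{\rm int}\|\le2ab\|\Lambda\|+2^{1/4}\Big(1+\frac\pi2\Big)a^2b\,\xi^2\le\sqrt{10}\,abs\,,
\end{equation}
because $2^{1/4}(1+\pi/2)<3.1$. Adding the square of this to the bound on $P_2$ completes the proof of Eq.~(\ref{est}).

\subsection{Fermions}

The maps which define the $P_k$ preserve hermiticity, so $P_k(R)=P_k(K)+tP_k(G)$. By Eq.~(\ref{compare}) the integrand of Eq.~(\ref{rhoF}) is therefore at least $-2tP_2(R)$, and at most $2tP_1(R)$ and $2tP_3(R)$. Here $s=a\xi^2$ and $\xi^4=8\pi^2v^4\beta_F$.

We first take $a=b=(t+m^2)^{-1/2}$. The integrand then lies between $-4$ and $8$ times $\xi^4t/(t+m^2)^3$. The integral of this function is $\xi^4/(2m^2)$, and Eq.~(\ref{F1}) follows.

Next we take $a=(t+m_c^2)^{-1/2}$ and $b=t^{-1/2}$, which allows arbitrarily light neutral particles. The integrand now lies between $-4$ and $24$ times $\xi^4/(t+m_c^2)^2$. This gives Eq.~(\ref{F2}).

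We have not determined the optimal constants for fermions. To see how much room is left, we consider a Dirac doublet and a Dirac singlet with common mass $m$ and a parity conserving mixing mass $x\ll m$, as in Ref.~\cite{dagnolo}. Here $\beta_F=x^4/(\pi^2v^4)$ and $\omega(\Yy^2)=8x^4$. With $t=m^2\tan^2\theta$, Eq.~(\ref{rhoF}) gives to leading order
\begin{equation}
\Delta\rho_F=\frac{8x^4}{64\pi^2v^2m^2}\int_0^{\pi/2}d\theta\;2\sin^3\theta\cos\theta\,(1+\cos^23\theta)=\frac{\beta_Fv^2}{10\,m^2}\,.
\end{equation}
The best upper constant in Eq.~(\ref{F1}) thus lies between $\frac1{10}$ and $\frac12$. The corresponding limit on $m$ cannot be improved by more than a factor $\sqrt5$.

\subsection{Scalars}

With $a=b=(t+m^2)^{-1}$, Eqs.~(\ref{compare}) and (\ref{est}) give $-2a^4s^2\le\omega(G)\le4a^4s^2$. Since $s\le\|\Lambda\|+\xi^2/m^2$ and $\int_0^\infty dt\,t^2a^4=1/(3m^2)$, we obtain Eq.~(\ref{S2}). With $a=(t+m_c^2)^{-1}$ and $b=1/t$ we have $-2a^2s^2\le t^2\omega(G)\le12a^2s^2$, which gives Eq.~(\ref{S3}) in the same way.

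For $A=0$ the term with $\xi$ can be removed. For either choice of $a$ and $b$ we have
\begin{equation}
\omega(G)\le\|GX_1G\|^2\le4a^2b^2\|\Lambda\|^2 .
\end{equation}
This gives the two upper bounds in Eq.~(\ref{S1}).

For the lower bound let $a=(t+m^2)^{-1}$, and let $\Lambda'$ be the $(1,\pm1)$ part of $\Lambda$. Then $X_3=D_3\Lambda'$ and $(D_1^2+D_2^2)\Lambda'=D_3^2\Lambda'=-4\Lambda'$. It follows that
\begin{equation}
\sum_{i=1,2}\langle D_iG,D_i\Lambda'\rangle=-\langle X_3,GX_3G\rangle\,,\qquad
\sum_{i=1,2}\|D_i\Lambda'\|^2=4\|\Lambda'\|^2 .
\end{equation}
Expanding $\sum_{i=1,2}\|D_i(G+a^2\Lambda')\|^2\ge0$ we get
\begin{equation}
\|D_1G\|^2\ge a^2\langle X_3,GX_3G\rangle-2a^4\|\Lambda'\|^2\ge\|GX_3G\|^2-2a^4\|\Lambda'\|^2 .
\end{equation}
The last step holds term by term in the mass basis, because the eigenvalues of $G$ lie in $(0,a]$. Thus $\omega(G)\ge-2a^4\|\Lambda\|^2$, which gives the lower bound in Eq.~(\ref{S1}).

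All three constants are approached for small couplings. For $-\frac1{12}$ this is Eq.~(\ref{negS}). For the other two we take a real singlet $S$ of mass $\mu$ and a real triplet $\Phi_i$ of mass $m_c$, with the coupling $S\,\Phi_i\,H^\dagger\tau_iH$. Then $\Lambda$ has only the component $(1,0)$, and to leading order
\begin{equation}
\omega(G)=\frac{4\|\Lambda\|^2}{(t+\mu^2)^2(t+m_c^2)^2}\,.
\end{equation}
This gives $\frac16$ for $\mu=m_c$, and $\frac12$ if we afterwards let $\mu\to0$.

\subsection{Searches for New Particles}

Suppose that a positive shift $\Delta\rho$ is due to loops of new fermions and of new scalars with $A=0$. By Eqs.~(\ref{F1})--(\ref{S1}) the lightest new particle and the lightest new charged particle satisfy
\begin{equation}
m^2\le\frac{v^2}{\Delta\rho}\Big(\frac{\beta_F}2+\frac{\beta_S}6\Big),\qquad
m_c^2\le\frac{v^2}{\Delta\rho}\Big(3\beta_F+\frac{\beta_S}2\Big).
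\end{equation}
A convenient unit for $\beta_F$ and $\beta_S$ is the top quark value $\beta_t=3m_t^4/(2\pi^2v^4)\approx0.037$, for $m_t=173$~GeV.

As an illustration we take $\Delta\rho=5\times10^{-4}$, which by itself raises $m_W$ by about $28$~MeV. If it is due to fermions with $\beta_F=n\beta_t$, then $m\lesssim1.5\sqrt n$~TeV and $m_c\lesssim3.7\sqrt n$~TeV. If it is due to scalars with $\beta_S=n\beta_t$, then $m\lesssim0.87\sqrt n$~TeV and $m_c\lesssim1.5\sqrt n$~TeV. These limits refer to the 1-loop $\Delta\rho$ at zero momentum. They do not cover tree-level effects or the other oblique corrections to $m_W$.

In conclusion, $\Delta\rho$ restricts the masses of undiscovered particles even if their number and their quantum numbers are unknown. For fermions and for scalars with quartic couplings, larger or more numerous multiplets can raise the mass limits only by raising their contribution to the running of the Higgs quartic coupling.

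\end{document}
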